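# Nonlocal Bertrand and Cournot Mean Field Games: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the existence and uniqueness theorem of Graber, Ignazio and Neufeld for Bertrand and Cournot mean field games with jumps. One resolvent estimate, valid for every Lévy measure, reduces the system to a fixed point problem for two real functions of time. Uniqueness follows by contraction, without uniform convexity. The existence statement is false as printed. We prove it under a growth condition on the coupling and a condition on the small jumps, and counterexamples show that the exponents in both are sharp. Without the second condition a solution still exists in the mild sense.

**Keywords:** mean field games of controls, Bertrand competition, Cournot competition, Lévy operators.

## 1. Introduction

This paper concerns the mean field game system

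$$
\begin{array}{ll}
u_t+Lu-ru+H(t,u_x,\pi[u_x,m],\eta)=0, & 0<t<T,\ x>0,\\
m_t-L^*m+\kappa\big(D_\xi H(t,u_x,\pi[u_x,m],\eta)\,m\big)_x=0, & 0<t<T,\ x>0,\\
\eta(t)=\int_0^\infty m(t,x)\,dx, & 0\le t\le T,\\
m(0,x)=m_0(x),\quad u(T,x)=u_T(x), & x\ge0,\\
u(t,x)=m(t,x)=0, & 0\le t\le T,\ x\le 0.
\end{array}\tag{1.1}
$$

Here $r\ge0$ and $L=a\partial_{xx}+\mathcal I$, where $a=\sigma^2/2>0$ and

$$
\mathcal Iv(x)=\int_{\mathbb R}\big[v(x+z)-v(x)-v'(x)z\mathbf 1_{\{|z|\le1\}}\big]F(dz)\tag{1.2}
$$

for a Lévy measure $F$. The adjoint $L^*=a\partial_{xx}+\mathcal I^*$ is obtained by reflecting $F$. The function $u$ is the value of a producer with reserves $x$, $m$ is the density of producers, and $\pi$ is an aggregate price or production. The sign $\kappa=-1$ is printed in [GIN], while the control problem described there gives $\kappa=1$. We allow both.

The model goes back to Guéant, Lasry and Lions [GLL] and to Chan and Sircar [CS1, CS2], within the theory of [HMC, LL]. Versions without jumps are analyzed in [GB, GS, CLT, GR]. System (1.1) is due to Graber, Ignazio and Neufeld. Their Theorem 2.15 in [GIN] asserts (1) that a classical solution exists and (2) that it is unique when the coupling is small. We know of no other proof for the system with jumps.

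Our purpose is to give a short proof of this theorem, as far as it is true.

- **Assertion (2) is proved in full**, for every Lévy measure and without the uniform convexity hypothesis.
- **Assertion (1) is false as printed**, for two independent reasons. Under the first of the two alternative hypotheses on $\pi$, the one designed for Bertrand competition, the coupling can blow up (Example 2.9). Small jumps can also destroy the asserted regularity at $x=0$ (Example 2.10).
- **We prove a corrected assertion (1).** The hypothesis on $\pi$ is replaced by a growth condition (G), which contains the whole second (Cournot) alternative. It gives a mild solution, which is classical under a condition (J) on the small jumps.

The proof rests on the fact that in one dimension the resolvent of $\partial_{xx}$ maps derivatives of $L^p$ functions into $W^1_p$, even for $p=1$ and $p=\infty$. In divergence form, $\mathcal I$ is a small perturbation for this estimate. Both equations then become Volterra equations, and only the path $(\pi,\eta)$ remains to be found. We never differentiate the Hamilton–Jacobi equation, and we need neither commutator estimates nor the Lasry–Lions energy identity.

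Several ingredients are borrowed. Using a lower bound on $u_x$ to control $H$ is the idea of [GIN]. Iteration on the aggregate quantities is the numerical method of [CS1, CS2], and contraction under weak coupling goes back to [HMC]. Duhamel's formula is applied to nonlocal mean field games on the whole space in [EJ]. The divergence form of a Lévy generator is due to Sakhnovich [Sa], and treating $\mathcal I$ as a perturbation is classical [GM]. The loss of boundary regularity caused by jumps is known for elliptic equations [AAC].

Section 2 states the result and gives the examples. Section 3 contains three linear lemmas and Section 4 the a priori estimates. Existence and regularity are proved in Section 5, and uniqueness in Section 6.

## 2. System of equations and main result

### 2.1. Notation

- $\|\cdot\|_p$ is the norm of $L^p=L^p(0,\infty)$, and $\langle f,g\rangle=\int_0^\infty fg\,dx$.
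- $V_p$ is the space of $v\in W^1_p(0,\infty)$ with $v(0)=0$, extended by zero and normed by $\|v\|_{1,p}=\|v\|_p+\|v'\|_p$. For $p=\infty$ we also require $v'$ to be continuous on $[0,\infty)$.
- $D_p=\{v\in V_p: Lv\in L^p\}$, where $Lv$ is taken as a distribution on $(0,\infty)$. The space $D_p^*$ is defined likewise with $L^*$.
- $C^{\alpha/2,\alpha}$, $C^{1+\alpha/2,2+\alpha}$ and $W^{1,2}_p$ are the usual parabolic spaces on $[0,T]\times[0,\infty)$.
- We write $\zeta=(\upsilon,\eta)$ and $|\zeta|=|\upsilon|+|\eta|$. The set $\mathcal K_R$ consists of the continuous paths $\zeta:[0,T]\to[-R,R]\times[0,1]$, with the uniform metric.

### 2.2. Assumptions on data

The next four assumptions hold throughout.

**Assumption 2.1 (Final cost).** $u_T\in C^{2+\alpha}([0,\infty))\cap W^2_2(0,\infty)$ for some $\alpha\in(0,1)$, with $u_T\ge0$ and $u_T(0)=0$. We set $c_0=\sup (u_T')_-$.

**Assumption 2.2 (Initial distribution).** $m_0\in W^2_2(0,\infty)$ is a probability density with $m_0(0)=0$.

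**Assumption 2.3 (Nonlocal coupling).** On each bounded subset of $L^\infty\times L^1_{\ge0}$, the real function $\pi$ satisfies

$$
|\pi[\phi_1,m_1]-\pi[\phi_2,m_2]|\le C\Big(\big\langle|\phi_1|+|\phi_2|,|m_1-m_2|\big\rangle+\big\langle|\phi_1-\phi_2|,m_1+m_2\big\rangle+\big|\langle m_1-m_2,1\rangle\big|\Big).\tag{2.1}
$$

In particular, $\pi$ is bounded and Lipschitz on bounded sets.

**Assumption 2.4 (Hamiltonian).** The function $H(t,\xi,\upsilon,\eta)\ge0$ is locally Hölder continuous on $[0,T]\times\mathbb R^2\times[0,\infty)$, and convex and nonincreasing in $\xi$. The derivative $D_\xi H$ exists and is Lipschitz in $\xi$ on bounded sets, uniformly in the other variables; it is therefore continuous. Finally, $H(T,\xi,\zeta)=H_T(\xi)$, the integral $\mathcal Iu_T(0)$ converges, and
$$au_T''(0)+\mathcal Iu_T(0)+H_T(u_T'(0))=0.$$

**Remark 2.5.** These are the hypotheses of [GIN], somewhat weakened, with two tacit ones made explicit. The boundary condition forces $m_0(0)=0$. Local Lipschitz continuity of $H$ is used in [GIN, Section 5] and is part of the uniqueness hypotheses there. We read "bounded for bounded values" in [GIN] in its usual sense, although the quantifiers printed after that phrase are transposed. Our counterexamples satisfy both readings.

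For existence we use two further conditions.

**(G)** There are $A\ge0$ and $\theta\in[0,1)$, with $\int_{z>1}\theta z\,F(dz)<\infty$, such that
$$H\big(t,\theta\rho,\pi[\phi,m],\langle m,1\rangle\big)\le A\rho$$
whenever $t\in[0,T]$, $\rho\ge1$, $\phi\le\rho$, $-c_0\le\operatorname{ess\,inf}\phi\le0$, $m\ge0$ and $\|m\|_1\le1$.

**(J)** For some $\gamma\in(0,1)$,
$$\int_{[-1,0)}|z|^\gamma F(dz)+\int_{(0,1]}z^{\gamma+1/3}F(dz)<\infty.$$

For uniqueness we need only the following part of [GIN, Assumption 2.10].

**(S)** There are a function $\Lambda$ and a number $\varepsilon>0$ such that, whenever $\xi,\xi_i,\upsilon_i,\eta_i$ are bounded by $R$ in absolute value,
$$
\begin{aligned}
|H(t,\xi,\zeta_1)-H(t,\xi,\zeta_2)|&\le\Lambda(R)\,\varepsilon|\zeta_1-\zeta_2|,\\
|D_\xi H(t,\xi_1,\zeta_1)-D_\xi H(t,\xi_2,\zeta_2)|&\le\Lambda(R)\big(|\xi_1-\xi_2|+\varepsilon|\zeta_1-\zeta_2|\big).
\end{aligned}
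$$

### 2.3. Main result

Let $S_t$ and $S_t^*$ be the semigroups generated by $L$ and $L^*$, constructed in Lemma 3.1.

**Definition 2.6.** As in [GIN], $(u,m)$ is a *classical solution* if $u\in C^{1+\alpha/2,2+\alpha}$ for some $\alpha\in(0,1)$, $0\le m\in C([0,T];L^1)\cap W^{1,2}_p$ for some $p>3$, and (1.1) holds a.e.

It is a *mild solution* if $u\in C([0,T];V_\infty)$, $0\le m\in C([0,T];L^1)$, and

$$u(t)=u_T+\int_t^Te^{-r(s-t)}S_{s-t}\big[(L-r)u_T+H(s,u_x(s),\zeta(s))\big]\,ds,\tag{2.2}$$

$$m(t)=S_t^*m_0-\int_0^tS^*_{t-s}\partial_x(bm)(s)\,ds,\qquad b=\kappa D_\xi H(t,u_x,\zeta),\tag{2.3}$$

where $\zeta=(\pi[u_x,m],\langle m,1\rangle)$.

**Theorem 2.7.** *Let $F$ be any Lévy measure and let Assumptions 2.1–2.4 hold.*

1. *Under (G), system (1.1) has a mild solution.*
2. *Every classical solution is mild. Under (J), every mild solution is classical.*
3. *There is $\varepsilon_0>0$ such that, if (S) holds with $\varepsilon\le\varepsilon_0$, then (1.1) has exactly one mild solution. Hence it has at most one classical solution, and exactly one under (J). The number $\varepsilon_0$ depends only on $\sigma,r,T,F,u_T,\pi,\Lambda$ and $A_0=\sup_t(H+|D_\xi H|)(t,-c_0,0,0)$.*

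Part 3 does not require (G).

### 2.4. Examples of Hamiltonians

**Example 2.8 (Condition (G)).** In the second alternative of [GIN, Assumption 2.4], $\pi$ is bounded when $\operatorname{ess\,inf}\phi$ and $\|m\|_1$ are. Then (G) holds with $\theta=0$, for every $H$ and $F$.

For the Bertrand model with exponential demand in [GIN], one has $\pi[\phi,m]=\langle(1+\phi)_+,m\rangle$ and
$$H=\exp\Big(\frac{1+\epsilon(t)\upsilon}{1+\epsilon(t)\eta}-1-\xi\Big)\quad\text{for }\xi\ge-1,$$
where $0\le\epsilon(t)\le\epsilon(0)$. If $\phi\le\rho$, then $\pi\le(1+\rho)\eta$. So (G) holds with $A=1$ and $\theta=\epsilon(0)/(1+\epsilon(0))$, provided $\int_{z>1}zF(dz)<\infty$.

The next two examples satisfy all the existence hypotheses of [GIN]. ("Decreasing" is meant there in the weak sense, since several of its own Hamiltonians are constant for large $\xi$.) In both we take $T=1$, $a=1$, $r=0$, $u_T=0$ and $m_0=\frac x2e^{-x^2/4}$.

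**Example 2.9 (No solution).** Let $F=0$, $\pi[\phi,m]=\langle\phi,m\rangle$ and
$$H=A(1-t)\,\eta\,(1+\upsilon^2)^{k/2}.$$
The first alternative of [GIN, Assumption 2.4] holds, and (G) holds if $k\le1$. We show that for $k>1$ and large $A$ there is no mild solution.

Since $D_\xi H=0$, a solution has $m=\frac x2(1+t)^{-3/2}e^{-x^2/(4+4t)}$ and $\eta=(1+t)^{-1/2}$. Write $H(s)$ for the value of $H$ along the solution. With an absolute constant $c>0$, the heat kernel gives
$$u_x(t,x)=c\int_t^1\frac{e^{-x^2/(4(s-t))}}{\sqrt{s-t}}H(s)\,ds,\qquad \upsilon(t)=\langle u_x,m\rangle=c\int_t^1\frac{\sqrt{s-t}}{\sqrt{1+t}\,(1+s)}H(s)\,ds.$$
Hence, for $t\le1/2$ and an absolute constant $c'>0$,
$$\upsilon(t)\ge Y(t):=c'A\int_t^{1/2}(s-t)(1+\upsilon(s)^2)^{k/2}\,ds .$$
Thus $Y''\ge c'A(1+Y^2)^{k/2}$ and $Y(\frac12)=Y'(\frac12)=0$. Multiplying by $-Y'\ge0$ and integrating gives $(Y')^2\ge2c'A\,P(Y)$, where $P(y)=\int_0^y(1+s^2)^{k/2}ds$. Therefore
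$$\tfrac12\sqrt{2c'A}\le\int_0^\infty P(y)^{-1/2}dy<\infty,$$
which fails for large $A$.

The step of [GIN] that fails is Lemma 4.4, which would give $\upsilon=0$ here. Its boundary term $\frac{\sigma^2}2\int u_x(s,0)m_x(s,0)\,ds$ appears with the wrong sign.

**Example 2.10 (No classical solution).** Let $\pi=0$, so that (G) holds. We use formula (3.2) below with $\delta=1$.

(a) Let $F(dz)=|z|^{-1-\nu}dz$ on $[-1,0)$ with $1\le\nu<2$, and let $H=(1-t)\eta$. Then $K_1$ is supported in $[0,1]$ and unbounded at $0$. For a classical solution all other terms of the first equation are bounded, so $u_x(t,0)=0$. Then $\mathcal Iu=K_1*u_{xx}\to0$ as $x\downarrow0$. Also $u_t(t,0)=0$, and $u_{xx}(t,0)\ge0$ because $u\ge0$ by Lemma 4.1. At $t=x=0$ the equation reads $u_{xx}(0,0)+1=0$, a contradiction.

(b) Let $F(dz)=z^{-1-\nu}dz$ on $(0,1]$ with $4/3\le\nu<2$, and let $H=0$. Then $K_1(-x)\sim cx^{1-\nu}$ as $x\downarrow0$, and this is not in $L^p$ for any $p>3$. So a classical solution has $m_x(t,0)=0$ for a.e. $t$, and the zero extension of $m$ is $W^{1,2}_p$ on the whole line. It solves $m_t=L^*m$ there, because $\mathcal I^*m(x)$ only involves values to the left of $x$. By the Fourier transform, $m(t)$ is the convolution of $m_0$ with a Gaussian and a probability measure. It is therefore positive for $x<0$, a contradiction.

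For these two families of measures, (J) holds exactly when $\nu<1$ and $\nu<4/3$, respectively.

## 3. Auxiliary lemmas

For $0<\delta\le1$ put
$$K_\delta(x)=\int_{\{|z|\le\delta,\ xz<0\}}(|z|-|x|)_+\,F(dz),\qquad\text{so that}\qquad\|K_\delta\|_{L^1(\mathbb R)}=\tfrac12\int_{|z|\le\delta}z^2F(dz).$$
Let $B_\delta$ be the part of (1.2) coming from $|z|>\delta$. It satisfies $\|B_\delta v\|_p\le C_\delta\|v\|_{1,p}$. Taylor's formula gives

$$\mathcal Iv=(K_\delta*v')'+B_\delta v\tag{3.1}$$

for smooth $v$, and hence in distributions for all $v\in V_p$. If moreover $v\in W^2_p(0,\infty)$, then $v'$ jumps at the origin, and on $(0,\infty)$

$$\mathcal Iv=K_\delta*v''+v'(0)K_\delta+B_\delta v,\tag{3.2}$$

where $v''$ is extended by zero. The same formulas hold for $\mathcal I^*$ with the kernel $K_\delta(-x)$.

Since $K_1(0+)=\int_{[-1,0)}|z|F(dz)$, the convergence of $\mathcal Iu_T(0)$ means that $u_T'(0)K_1$ is bounded on $(0,\infty)$. Thus $u_T\in D_\infty$.

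We use the following facts about a sectorial operator $\mathcal A$ on a Banach space $Y$ and its analytic semigroup $S_t$; the domain need not be dense [Lu, Chapter 2 and Section 4.1].

- $\|S_t\|+t\|\mathcal AS_t\|\le C$ on $(0,T]$, and $S_tv=v+\int_0^tS_s\mathcal Av\,ds$ for $v\in D(\mathcal A)$.
- A solution $v\in W^1_1(0,T;Y)\cap L^1(0,T;D(\mathcal A))$ of $v'=\mathcal Av+f$ is given by Duhamel's formula.
- Conversely, Duhamel's formula implies $v(t)=v(0)+\mathcal A\int_0^tv\,ds+\int_0^tf\,ds$. In our setting the equation therefore holds in distributions.

**Lemma 3.1 (Smoothing).** *For $1\le p\le\infty$, the operator $L$ with domain $D_p$ is sectorial in $L^p$. For $0<t\le T$ and $j=0,1$, its semigroup satisfies*
$$\|\partial_t^jS_tf\|_{1,p}\le Ct^{-1/2-j}\|f\|_p,\qquad\|\partial_t^jS_t\partial_xg\|_p\le Ct^{-1/2-j}\|g\|_p,\tag{3.3}$$
*the latter for $p<\infty$. These operators agree for different $p$. The same holds for $L^*$, and for $f,g\in L^1$ and $h\in L^\infty$,*
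$$\langle S_t^*f,h\rangle=\langle f,S_th\rangle,\qquad\langle S_t^*\partial_xg,h\rangle=-\langle g,\partial_xS_th\rangle.\tag{3.4}$$

*Proof.* Let $|\arg\lambda|\le2$ and write $\lambda=a\mu^2$ with $\operatorname{Re}\mu\ge|\mu|/2$. Let $f,g\in L^p$, with $g$ continuous on $[0,\infty)$ if $p=\infty$. The unique solution in $V_p$ of $\lambda v-av''=f+g'$ is
$$v=G*f_{\rm odd}+G'*g_{\rm even},\qquad G(x)=\frac{e^{-\mu|x|}}{2a\mu},$$
where the subscripts denote odd and even extensions. Since $aG''=\lambda G-\delta_0$ is a measure of bounded total variation, uniformly in $\lambda$, Young's inequality gives
$$|\mu|\,\|v\|_p+\|v'\|_p\le C\big(|\mu|^{-1}\|f\|_p+\|g\|_p\big).\tag{3.5}$$

By (3.1), the equation $\lambda v-Lv=f+g'$ is the one just solved, with $f+B_\delta v$ and $g+K_\delta*v'$ in place of $f$ and $g$. This is a fixed point problem for $v$. In the norm on the left of (3.5), its Lipschitz constant is at most $C(\|K_\delta\|_{L^1(\mathbb R)}+C_\delta/|\mu|)$. Fix $\delta$ small and then $\lambda_0$ large, so that this is at most $1/2$ for $|\lambda|\ge\lambda_0$. We obtain a unique solution $v=R_\lambda(f+g')$, which obeys (3.5) with twice the constant. The iteration that produces it does not depend on $p$.

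Taking $g=0$ shows that $L$ is sectorial. Now $S_t$ is the Dunford integral of $e^{\lambda t}R_\lambda$ along the boundary $\Gamma$ of $\{|\arg\lambda|\le2,\ |\lambda|\ge\lambda_0+1/t\}$, and the same integral defines $S_t\partial_xg$. Then (3.3) follows from (3.5) and
$$\int_\Gamma|e^{\lambda t}|\,|\lambda|^{j-1/2}|d\lambda|\le Ct^{-1/2-j}.$$

Finally, let $w=R^*_\lambda(f+g')\in V_1$ and $v=R_\lambda h\in V_\infty$. Functions in $C_c^\infty(0,\infty)$ approximate $w$ in $V_1$, and approximate $v,v'$ boundedly and pointwise. So each equation can be tested with the solution of the other, which gives $\langle w,h\rangle=\langle f,v\rangle-\langle g,v'\rangle$. Integrating along $\Gamma$ yields (3.4). ∎

For $p<\infty$ the domains contain $C_c^\infty(0,\infty)$, so the semigroups are strongly continuous.

**Lemma 3.2 (Volterra equations).** *Let $N(t):Y\to Z$ be linear operators between Banach spaces, with $\|N(t)\|+t\|N'(t)\|\le Ct^{-1/2}$. Let $v_0\in C([0,T];Z)$, and let $f:[0,T]\times Z\to Y$ be continuous and $\ell$-Lipschitz in its second variable. Then*
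$$v(t)=v_0(t)+\int_0^tN(t-s)f(s,v(s))\,ds$$
*has a unique solution in $C([0,T];Z)$, and*
$$\|v-v_0\|_{C^{1/2}([0,T];Z)}\le C\sup_t\|f(t,v(t))\|.$$
*If $\bar v$ solves the equation with $\bar f$ in place of $f$, then*
$$\sup_t\|v-\bar v\|\le C_\ell\sup_t\|f(t,\bar v)-\bar f(t,\bar v)\|.$$

*Proof.* The bound $\|N(s+h)-N(s)\|\le C\min\{s^{-1/2},hs^{-3/2}\}$ has integral $O(\sqrt h)$ in $s$. This gives the Hölder estimate. In the norm $\sup_te^{-\lambda t}\|v(t)\|$, the right-hand side is a map $\mathcal N$ with Lipschitz constant $C\ell\lambda^{-1/2}$, which is at most $1/2$ for large $\lambda$. So $\mathcal N$ has a unique fixed point $v$, and $\|v-\bar v\|\le2\|\mathcal N\bar v-\bar v\|$ in that norm. ∎

**Lemma 3.3 (Maximum principle).** *Let $w$ be continuous and bounded above on $[0,T]\times\mathbb R$. Assume that $w_x$ is continuous on $[0,T]\times[0,\infty)$ and that $\int_{|z|>1}|w(t,x+z)|F(dz)$ is locally bounded. Suppose that $w\le0$ for $x\le0$ and for $t=T$, and that for some $c,C\ge0$*
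$$-w_t-Lw+cw\le C|w_x|\quad\text{in distributions on }(0,T)\times(0,\infty).$$
*Then $w\le0$.*

*Proof.* Passing to $e^{-ct}w$, we may assume $c=0$. Let $\chi\ge0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1+\sup w_+$ on $[2,\infty)$. Given $\epsilon>0$, the function $\chi_n=\chi(\cdot/n)$ satisfies $|L\chi_n|+C|\chi_n'|\le\epsilon$ for large $n$, by dominated convergence.

Let $w^\delta(t,x)$ be the average of $w(t+s,x+y)$ against a mollifier supported in $(0,\delta)^2$. For small $\delta$ we have
$$-w^\delta_t-Lw^\delta\le C|w^\delta_x|+\epsilon\quad\text{on }[0,T-\delta]\times[0,2n].$$
Moreover $w^\delta\le\epsilon$ if $x\le0$, or if $t=T-\delta$ and $x\le2n$.

Suppose that $W=w^\delta-\chi_n-\epsilon-3\epsilon(T-t)$ is positive somewhere on $[0,T-\delta]\times\mathbb R$. Then it attains its maximum at a point with $t<T-\delta$ and $0<x<2n$. There $W_t\le0$, $W_x=0$ and $LW\le0$, so
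$$0\le-W_t-LW\le C|\chi_n'|+\epsilon+L\chi_n-3\epsilon\le-\epsilon,$$
which is absurd. Hence $W\le0$. Let $\delta\to0$, then $n\to\infty$, then $\epsilon\to0$. ∎

## 4. A priori estimates

In this section $\zeta:[0,T]\to\mathbb R\times[0,\infty)$ is a given continuous path.

**Lemma 4.1 (Bounds on $u$).** *Equation (2.2) has a unique solution $u\in C([0,T];V_\infty)$. It satisfies $u\ge0$, $u_x\ge-c_0$ and*
$$\|u(t)\|_{1,\infty}\le C_0\Big(1+\sup_{s\ge t}H(s,-c_0,\zeta(s))\Big),\tag{4.1}$$
*where $C_0\ge\|u_T\|_{1,\infty}$ depends only on $\sigma,r,T,F,u_T$. It is bounded in $C^{1/2}([0,T];V_\infty)$, uniformly for $\zeta\in\mathcal K_R$.*

*Proof.* Replace $\xi$ by $\max\{\xi,-c_0\}$ in $H$. By monotonicity and convexity, the new Hamiltonian is bounded by $H(t,-c_0,\zeta)$ and has Lipschitz constant $|D_\xi H(t,-c_0,\zeta)|$ in $\xi$. Apply Lemma 3.2 backward in time with $N(t)=e^{-rt}S_t:L^\infty\to V_\infty$. This gives a unique solution of the modified equation, together with the Hölder bound. Estimate (4.1) follows from (3.3).

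Now let $u$ solve either the modified or the original equation. Since $H\ge0$, Lemma 3.3 applied to $-u$ gives $u\ge0$. For $h>0$ put
$$w(t,x)=u(t,x)-u(t,x+h)-c_0h.$$
Then $w\le0$ for $x\le0$ and for $t=T$. The Hamiltonian does not depend on $x$ and is Lipschitz on the range of $u_x$, so $-w_t-Lw+rw\le C|w_x|$. Lemma 3.3 gives $w\le0$, that is, $u_x\ge-c_0$. Hence the two equations have the same solutions. ∎

**Lemma 4.2 (Bounds on $m$).** *For $b\in C([0,T];L^\infty)$, the linear equation in (2.3) has a unique solution $m\in C([0,T];L^1)$. It satisfies $m\ge0$, $\|m(t)\|_1\le1$ and*
$$\|m-S_t^*m_0\|_{C^{1/2}([0,T];L^1)}\le C\|b\|_\infty.$$

*Proof.* Lemma 3.2 with $N(t)=S_t^*\partial_x$ gives existence and uniqueness. It also gives the Hölder bound, once we know that $\|m\|_1\le1$.

Fix $\tau\le T$ and $\varphi_\tau\in C_c^\infty(0,\infty)$ with $0\le\varphi_\tau\le1$. By Lemma 3.2 there is $\varphi\in C([0,\tau];V_\infty)$ with
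$$\varphi(s)=S_{\tau-s}\varphi_\tau+\int_s^\tau S_{t-s}(b\varphi_x)(t)\,dt.$$
It solves $\varphi_t+L\varphi+b\varphi_x=0$, so Lemma 3.3, applied to $-\varphi$ and $\varphi-1$, gives $0\le\varphi\le1$. By (3.4), for every $h\in L^\infty$,
$$\langle m(t),h\rangle=\langle m_0,S_th\rangle+\int_0^t\langle (bm)(s),\partial_xS_{t-s}h\rangle\,ds.$$
Use this with $t=\tau$ and $h=\varphi_\tau$, and add its integral over $t\in(0,\tau)$ with $h=(b\varphi_x)(t)$. By Fubini's theorem,
$$\langle m(\tau),\varphi_\tau\rangle+\int_0^\tau\langle m,b\varphi_x\rangle\,dt=\langle m_0,\varphi(0)\rangle+\int_0^\tau\langle bm,\varphi_x\rangle\,ds.$$
The two integrals cancel. So $0\le\langle m(\tau),\varphi_\tau\rangle\le1$ for every such $\varphi_\tau$, which proves the claim. ∎

Each path $\zeta$ therefore determines $u$ by (2.2), and then $m$ by (2.3).

**Lemma 4.3 (Stability).** *Let $\zeta_1,\zeta_2\in\mathcal K_R$ determine $(u_1,m_1)$ and $(u_2,m_2)$, and let $u_{1x},u_{2x}\le M$. Then*
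$$\sup_t\|u_1-u_2\|_{1,\infty}+\sup_t\|m_1-m_2\|_1\le C\Delta,$$
*where*
$$\Delta=\sup_{t,\ -c_0\le\xi\le M}\Big(|H(t,\xi,\zeta_1)-H(t,\xi,\zeta_2)|+|D_\xi H(t,\xi,\zeta_1)-D_\xi H(t,\xi,\zeta_2)|\Big).$$
*The constant depends only on $\sigma,r,T,F$, on a bound for $|D_\xi H(t,-c_0,\zeta_i)|$, and on the Lipschitz constant of $D_\xi H(t,\cdot,\zeta_i)$ on $[-c_0,M]$.*

*Proof.* The last assertion of Lemma 3.2 gives $\|u_1-u_2\|_{1,\infty}\le C\Delta$, and hence $\|b_1-b_2\|_\infty\le C\Delta$. A second application gives $\|m_1-m_2\|_1\le C\sup_t\|(b_1-b_2)m_2\|_1\le C\Delta$. ∎

The last estimate is needed only when $\pi$ is not bounded a priori.

**Lemma 4.4 (Upper bound on $u_x$).** *Let $A$ and $\theta$ be as in (G). There is a continuous decreasing function $\rho:[0,T]\to[1,\infty)$, independent of $\zeta$, with the following property. If $H(t,\theta\rho(t),\zeta(t))\le A\rho(t)$ for all $t$, then $u_x(t,x)\le\rho(t)$.*

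*Proof.* Let $J=\int_{z>1}(1+\theta z)F(dz)$. Define $\psi=0$ on $(-\infty,0]$ and, for $x>0$,
$$\psi'(x)=\max\Big\{\theta,\ 1-\frac1a\int_0^x\big(K_1(y)+A+J+a\big)\,dy\Big\}.$$
Then $\psi'$ decreases from $1$ to $\theta$ on an interval $[0,d]$ with $0<d\le1$, and is constant afterwards.

Since $\psi(x)-x_-$ is concave on $\mathbb R$, the jumps with $|z|\le1$ contribute at most $\int_{|z|\le1}(x+z)_-F(dz)=K_1(x)$ to $\mathcal I\psi(x)$. The other jumps contribute at most $J$. Hence $L\psi\le-A$ on $(0,d)$ and $L\psi\le K_1(d)+J$ on $(d,\infty)$. So $L\psi+A\le\lambda\psi$ for some $\lambda>0$.

Put $\rho(t)=\rho_0e^{\lambda(T-t)}$ with $\rho_0=1+\|u_T\|_{1,\infty}/\psi(1)$. Then $u_T\le\rho_0\psi$ and $u_T'\le\rho_0$. The function $v=\rho\psi$ satisfies
$$-v_t-Lv+rv\ge A\rho\ge H(t,\theta\rho,\zeta)\ge H(t,v_x,\zeta).$$
Lemma 3.3 applied to $u-v$ gives $u\le v\le\rho(t)x_+$. Consequently
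$$w=u(t,x+h)-u(t,x)-h\rho(t)$$
is nonpositive for $x\le0$ and for $t=T$. As $\rho'\le0$, it satisfies $-w_t-Lw+rw\le C|w_x|$. Lemma 3.3 gives $w\le0$. ∎

## 5. Proof of existence for the system of equations (1.1)

### 5.1. The fixed point

*Proof of Theorem 2.7(1).* Take $\rho$ from Lemma 4.4. Let $R$ bound $|\pi[\phi,m]|$ for $-c_0\le\phi\le\rho(0)$ and $\|m\|_1\le1$. For $\zeta\in\mathcal K_R$, with associated pair $(u,m)$, set
$$\Phi(\zeta)(t)=\Big(\pi\big[\min\{u_x(t),\rho(t)\},m(t)\big],\ \langle m(t),1\rangle\Big).$$
By Lemmas 4.1 and 4.2, $\Phi$ maps the closed convex set $\mathcal K_R$ into an equicontinuous subset of itself. It is continuous by Lemma 4.3. Schauder's theorem gives a fixed point $\zeta$.

Since $u$ is bounded, $\phi=\min\{u_x(t),\rho(t)\}$ satisfies $-c_0\le\inf\phi\le0$. So (G) gives $H(t,\theta\rho(t),\zeta(t))\le A\rho(t)$, and Lemma 4.4 gives $u_x\le\rho$. The truncation is therefore inactive, and $(u,m)$ is a mild solution. ∎

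Under the Cournot alternative, $\pi[u_x,m]$ is already bounded by Lemmas 4.1 and 4.2. Neither the truncation nor Lemma 4.4 is then needed.

### 5.2. Regularity

We use two classical results for the heat equation $v_t-av_{xx}=f$ with $v(t,0)=0$, $v(0,\cdot)=v_0$ and $v_0(0)=0$ [LSU, Theorems IV.5.2 and IV.9.1, Lemma II.3.4].

- If $f\in C^{\alpha/2,\alpha}$, $v_0\in C^{2+\alpha}$ and $av_0''(0)+f(0,0)=0$, there is a solution in $C^{1+\alpha/2,2+\alpha}$.
- If $p>3$, $f\in L^p$ and $v_0\in W^{2-2/p}_p$, there is a unique solution in $W^{1,2}_p$. Its norm is controlled by those of the data, and its values at fixed times lie in $W^{2-2/p}_p$.

*Proof of Theorem 2.7(2).* Let $(u,m)$ be classical. Then $u_t$ and $Lu=ru-u_t-H$ belong to $C([0,T];L^\infty)$. Since $b$ and $b_x$ are bounded, $m_t$ and $L^*m=m_t+(bm)_x$ belong to $L^p(0,T;L^p)$. Duhamel's formula in $L^\infty$ and in $L^p$ gives (2.2) and (2.3).

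Conversely, assume (J) and let $(u,m)$ be mild. Fix $p\in(3,6]$ with $1+1/p\ge\gamma+1/3$. On $(0,\infty)$ the kernel $K_\delta$ is bounded, and Minkowski's inequality gives
$$\|K_\delta(-\cdot)\|_p\le\int_{(0,1]}z^{1+1/p}F(dz)<\infty.$$
Both functions vanish for $x>1$. So (3.2) shows that $u_T\in D_2$ and $m_0\in D_2^*$. With $\delta$ small and interpolation, it also gives, for every $\epsilon>0$,
$$\|\mathcal Iv\|_\infty\le\epsilon\|v''\|_\infty+C_\epsilon\|v\|_\infty,\qquad\|\mathcal I^*v\|_p\le\epsilon\|v''\|_p+C_\epsilon\|v\|_p\tag{5.1}$$
for $v$ in $W^2_\infty$, respectively $W^2_p$, with $v(0)=0$.

*Step 1: $u_x$ is bounded in $L^2$.* Let $\bar u$ solve (2.2) with final cost $0$ and Hamiltonian $H(t,0,\zeta(t))$. The proof of Lemma 4.1 gives $\bar u_x\ge0$, so $\|\bar u_x(t)\|_1\le\|\bar u(t)\|_\infty$. By interpolation, $\bar u_x\in C([0,T];L^2)$. With $\beta=\int_0^1D_\xi H(t,\tau u_x,\zeta)\,d\tau$, the function $v=u-u_T-\bar u$ solves
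$$v(t)=\int_t^Te^{-r(s-t)}S_{s-t}\big[(L-r)u_T+\beta\,(v_x+u_T'+\bar u_x)\big](s)\,ds.$$
By Lemma 3.2, this linear equation is uniquely solvable both in $C([0,T];V_\infty)$ and in $C([0,T];V_\infty\cap V_2)$. Hence $u_x\in C([0,T];L^2)$.

*Step 2: $\zeta$ is Hölder continuous.* Put $m^0(t)=S_t^*m_0$. The difference $m-m^0$ is $\frac12$-Hölder in $L^1$, and $m^0$ is Lipschitz in $L^2$ because $m_0\in D_2^*$. Let $\chi$ be smooth, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. Then $\chi\in D_\infty$ and $1-\chi\in L^2$, so
$$\langle m^0(t),1\rangle=\langle m_0,S_t\chi\rangle+\langle m^0(t),1-\chi\rangle$$
is Lipschitz. Thus $\eta\in C^{1/2}$. Now apply (2.1) at two times, using Lemma 4.1, and estimate the contribution of $m^0$ to the first term by Step 1 and the Cauchy–Schwarz inequality. This gives $\upsilon\in C^{1/2}$.

*Step 3: regularity of $u$.* For large real $\lambda$, (5.1) makes $v\mapsto(\lambda-a\partial_{xx})^{-1}(f+\mathcal Iv)$ a contraction in the norm $\lambda\|v\|_\infty+\|v''\|_\infty$. So $R_\lambda$ maps $L^\infty$ boundedly into $W^2_\infty$, and $S_t=R_\lambda(\lambda-L)S_t$ does so with norm $O(1/t)$. Interpolating with (3.3) gives
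$$[\partial_xS_tf]_{C^{2/3}}\le Ct^{-5/6}\|f\|_\infty.$$
By (2.2) and Lemma 4.1, both $u$ and $u_x$ therefore belong to $C^{1/3,2/3}$.

Between two points at parabolic distance $d\le1$, the integrand of $\mathcal Iu$ changes by at most
$$
\begin{cases}
Cz\min\{z,d\}^{2/3}\le Cz^{4/3}d^{1/3}, & 0<z\le1,\\
C\min\{|z|,d^{2/3}\}\le C|z|^\gamma d^{2(1-\gamma)/3}, & -1\le z<0,\\
Cd^{2/3}, & |z|>1.
\end{cases}
$$
By (J) and Step 2, the function $f=ru-\mathcal Iu-H(t,u_x,\zeta)$ lies in $C^{\alpha/2,\alpha}$ for some small $\alpha$. Assumption 2.4 gives $f(T,0)=au_T''(0)$. So $\tilde u_t+a\tilde u_{xx}=f$ has a solution in $C^{1+\alpha/2,2+\alpha}$ with the boundary and final values of $u$. Lemma 3.3 with $F=0$ shows that $\tilde u=u$.

*Step 4: regularity of $m$.* Now $b$ and $b_x$ are bounded, and $m_0\in W^2_2\subset W^{2-2/p}_p$ because $p\le6$. Map $v$ to the solution of the heat equation with source $\mathcal I^*v-(bv)_x$ and the given initial value. By (5.1), this source has $L^p$ norm at most $\epsilon\|v_{xx}\|_{L^p}+C_\epsilon\|v\|_{L^p}$. On a time interval of length $\tau$, the difference $w$ of two functions with the same initial value satisfies $\|w\|_{L^p}\le\tau\|w_t\|_{L^p}$. So the map is a contraction in $W^{1,2}_p$ for small $\tau$, independent of the initial value. (This is the argument of [GIN, Section 3].)

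Finitely many steps give a solution $\tilde m\in W^{1,2}_p$ of the Fokker–Planck equation with drift $b$. It satisfies (2.3) in $L^p$. By Lemma 3.2, that linear equation is uniquely solvable with values in each of $L^1$, $L^p$ and $L^1\cap L^p$. Hence $m=\tilde m$. ∎

## 6. Proof of uniqueness for the system of equations (1.1)

*Proof of Theorem 2.7(3).* Let $M=C_0(2+A_0)$. Choose $R\ge M+1$ so that $|\pi[\phi,m]|\le R-1$ whenever $\|\phi\|_\infty\le M$ and $\|m\|_1\le1$. Assume that $4R\Lambda(R)\varepsilon\le1$. By (S),
$$(H+|D_\xi H|)(t,-c_0,\zeta)\le A_0+1\qquad\text{for }\zeta\in[-R,R]\times[0,1].$$
Let $\zeta=(\upsilon,\eta)$ be a continuous path with $0\le\eta\le1$, and let $(u,m)$ be the associated pair. Then (4.1) and Lemma 4.2 give
$$|\upsilon|\le R\ \text{ on }[t,T]\quad\Longrightarrow\quad\|u(t)\|_{1,\infty}\le M\ \text{ and }\ |\pi[u_x(t),m(t)]|\le R-1.\tag{6.1}$$
In particular, $\Psi(\zeta)=(\pi[u_x,m],\langle m,1\rangle)$ maps $\mathcal K_R$ into itself.

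The path of every mild solution lies in $\mathcal K_R$. Indeed, $0\le\eta\le1$ by Lemma 4.2, and $|\upsilon(T)|\le R-1$ because $\|u_T'\|_\infty\le M$. Let $t_0$ be the least time such that $|\upsilon|\le R$ on $[t_0,T]$. Then $|\upsilon(t_0)|\le R-1$ by (6.1), so $t_0=0$ by continuity. Mild solutions thus correspond exactly to fixed points of $\Psi$ in $\mathcal K_R$.

Finally, Lemma 4.3, (S) and (2.1) give
$$\|\Psi(\zeta_1)-\Psi(\zeta_2)\|_\infty\le C\varepsilon\,\|\zeta_1-\zeta_2\|_\infty\qquad\text{on }\mathcal K_R,$$
where $C$ depends only on the quantities listed in the theorem. For $\varepsilon\le\varepsilon_0:=\min\{1/(4R\Lambda(R)),\,1/(2C)\}$, the map $\Psi$ is a contraction and has exactly one fixed point. The statements about classical solutions follow from part 2. ∎
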